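# Universal statistics of the participation ratio in one-dimensional lattices with disordered mosaic modulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-size behavior of the participation ratio $P$ in a chain of $L$ sites with a centered random potential on every $\kappa$-th site. Nguyen and Kim found numerically that the average of $P$ near a quasiresonance energy follows a power law $L^\beta$, with $\beta\sim0.3$ at strong disorder, and described the states there as multifractal. We prove that the true law is logarithmic. For $1\ll p\ll L$, each quasiresonance produces asymptotically $K\chi L/p$ eigenstates with $P>p$. Here $\chi$ is $1/2$ at the band center and $2/3$ elsewhere, and $K$ is a positive universal constant, independent of $\kappa$ and of the strength and distribution of the disorder. It follows that $\langle P\rangle$ is asymptotic to a constant times $\ln L$, so that $\beta=0$. We also obtain the scaling limit of the eigenstates closest to a quasiresonance and show that all their fractal dimensions equal one. These results hold for every bounded nonconstant centered distribution, including binary disorder.

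## 1. Introduction

Uncorrelated disorder localizes all eigenstates of a one-dimensional lattice [1]. If the disorder has additional structure, the localization length can diverge at isolated energies, as it does in the random dimer model [2]. The few states near such an energy may then dominate averages over a whole spectral window.

The disordered mosaic lattice, or diluted Anderson model, is a simple example. Hilke identified its $\kappa-1$ special energies [3], and de Moura *et al* studied wave packet spreading in it [4]. Nguyen and Kim [5] examined these quasiresonance energies $E_R$ numerically. For the transmittance $T$ and the participation ratio $P$ they reported

$$\langle T\rangle\propto L^{-\gamma_a},\qquad \langle\ln T\rangle\approx-\gamma_g\ln L,\qquad \langle P\rangle\propto L^\beta,$$

with $\gamma_a\sim0.5$, $\gamma_g\sim1$ and $\beta\sim0.3$ at strong disorder. They interpreted $0<\beta<1$ as evidence of critical states and proposed a multifractal analysis as a future problem.

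Later work has concerned other quantities. Longhi [6] used the band-edge theory of Derrida and Gardner [7] to argue that the Lyapunov exponent vanishes as $|E-E_R|^{2/3}$. Nakano and Xia [8] proved exact time-averaged transport exponents for $\kappa=2$ and strictly positive potentials, a class that excludes the centered disorder of [5]. They also announce a companion study of eigenvalue statistics, which we have not seen. Level statistics are known at the critical energies of polymer models [9], and scaling limits of levels and eigenvectors are known for Anderson chains with vanishing disorder [10, 11]. To our knowledge, no earlier work determines $\beta$ or the distribution of $P$ in the mosaic lattice.

In this paper we solve that problem. The main result is a universal $1/p$ law for the number of states with $P>p$, which holds for a typical sample as well as on average. It gives the leading term of $\langle P\rangle$, which is logarithmic. We also show that the states closest to $E_R$ occupy a finite fraction of the chain and are not multifractal. For completeness we include the elementary calculation of $\gamma_a$ and $\gamma_g$.

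The exponent $2/3$ suggests the relevant length scale, but it does not control the eigenfunctions. That requires a localization estimate which stays uniform as $E\to E_R$. To prove it we adapt the argument of Macera and Sodin [12] on intersections of resonant energy sets (see also [13]). We replace their count of polynomial degrees, which is not uniform here, by Jensen's formula on rescaled blocks. The continuum limit is an indefinite string in the sense of [14], with white noise as its mass density.

Section 2 defines the model and its envelope variables. Section 3 treats first the transmittance and then the participation ratio. Section 4 concludes.

## 2. Model

We consider

$$E\psi_n=V_n\psi_n+\psi_{n-1}+\psi_{n+1},\qquad 1\le n\le L=\kappa N,\tag{1}$$

with $\kappa\ge2$. The potential vanishes unless $\kappa$ divides $n$. The values $V_{m\kappa}$ are independent, identically distributed and bounded, with mean zero and variance $\sigma^2>0$. The computations in [5] use the uniform distribution on $[-W,W]$.

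With the boundary conditions $\psi_0=\psi_{L+1}=0$, equation (1) defines a matrix $\mathcal H$ with eigenvalues $E_j$ and normalized real eigenvectors $\psi^{(j)}$. Their participation ratios are

$$P_j=\Big(\sum_n|\psi_n^{(j)}|^4\Big)^{-1}\in[1,L].$$

The quasiresonance energies are $E_R=2\cos\theta$, where $\theta=\pi r/\kappa$ and $r=1,\dots,\kappa-1$. We fix one of them and put $s=\sin\theta$. Over $\kappa$ consecutive sites, $\sin^2n\theta$ has mean $1/2$ and $\sin^4n\theta$ has mean $1/(4\chi_R)$, where

$$\chi_R=\tfrac12\ \text{ if }E_R=0,\qquad \chi_R=\tfrac23\ \text{ otherwise}.$$

Angular brackets denote disorder averages. Positive constants $C,c$ may depend on $\kappa$, on the distribution, and on fixed intervals or test functions. They never depend on lengths or positions.

**Envelope variables.** Choose a length $\ell\le L$ that is a multiple of $\kappa$, and set

$$g=\frac{\sigma}{s}\sqrt{\frac\ell\kappa},\qquad e_\ell=\frac{2s}{g\ell}=\frac{2s^2\sqrt\kappa}{\sigma\,\ell^{3/2}},\qquad E=E_R+\lambda e_\ell,\qquad B_n=\frac1{gs}\sum_{m=1}^nV_m .$$

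We write $\lambda_j=(E_j-E_R)/e_\ell$. For a solution of (1), define $U_n=(u_n,v_n)$ by

$$\psi_m=v_n\sin m\theta-g^{-1}u_n\cos m\theta\qquad(m=n,\ n+1).$$

Since $V_n\sin n\theta=0$ for every $n$, equation (1) becomes

$$u_n-u_{n-1}=\frac{2\lambda}{\ell}\psi_n\sin n\theta,\qquad v_n-v_{n-1}=\frac{2\lambda}{g\ell}\psi_n\cos n\theta+(B_n-B_{n-1})u_{n-1}.\tag{2}$$

Put $Y_n=(u_n,\,v_n-B_nu_n)$ and $\xi_n=(B_n\sin n\theta-g^{-1}\cos n\theta,\ \sin n\theta)$. Then (2) reads

$$\psi_n=\xi_n\cdot Y_{n-1},\qquad Y_n-Y_{n-1}=\frac{2\lambda}{\ell}\,\psi_n\,\mathcal J\xi_n,\qquad \mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{3}$$

The origin can be moved to any multiple of $\kappa$, at the cost of an overall sign.

By Donsker's theorem, $B_{\lfloor\ell x\rfloor}$ converges in law to a standard Brownian motion $B(x)$ as $\ell\to\infty$. The continuum version of (3) is

$$u'=\lambda v,\qquad y'=-\lambda Bv,\qquad v=y+Bu,\tag{4}$$

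or formally $u''=\lambda B'u$. It contains no parameter of the lattice.

Two properties of (4) hold almost surely, for all complex $\lambda$ simultaneously.

- **(F1)** For a nonzero solution, $v$ cannot vanish on an interval. Otherwise $u$ and $y$ would be constant there, with $y+Bu=0$, whereas $B$ is not constant on any interval.
- **(F2)** The solutions with $v\in L^2(0,\infty)$ form a space of dimension at most one, and likewise at $-\infty$. Indeed, (4) is a canonical system. By Weyl's alternative [15], if all solutions were square integrable for one $\lambda$, they would be so for every $\lambda$. But $v\equiv1$ is a solution at $\lambda=0$.

**Blocks.** Let $M=\lfloor L/\ell\rfloor$. Place *junctions* $k=0,\dots,M-1$ at the sites $k\ell$, and junction $M$ at the site $L$. Block $k$ consists of the sites after junction $k$, up to and including junction $k+1$. Each block has $\ell$ sites except the last, which has fewer than $2\ell$.

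We write $U(k)$ for the value of $U$ at junction $k$, and define transfer matrices by $U(k')=\Phi(k',k)U(k)$. The matrices of different blocks are independent and have determinant one. Apart from the last, they are identically distributed. Let $w_j(k)$ be the sum of $|\psi^{(j)}_n|^2$ over block $k$.

**Lemma 1.**

(a) *Suppose that $\ell\to\infty$, that $B_{\lfloor\ell x\rfloor}$ converges locally uniformly to a continuous function $B$, and that $\lambda$ and $U_0$ converge. Then $U_{\lfloor\ell x\rfloor}$ converges locally uniformly to the corresponding solution of (4), and $\psi_n=v(n/\ell)\sin n\theta+o(1)$.*

(b) *Fix $\rho>0$. There are variables $\Lambda_k,D_k\ge1$ that depend only on block $k$ and have all moments bounded uniformly in $\ell$, with the following properties. For complex $|\lambda|\le\rho$, the transfer matrix from junction $k$ to any site of block $k$ has norm at most $\Lambda_k$. Moreover,*

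$$\sum_{j:\,|\lambda_j|\le\rho}w_j(k)\le D_k .$$

(c) *For $0<e\le1$, the mean number of levels with $|E_j-E_R|\le e$ is at most $C(1+Le^{2/3})$.*

*Proof.* (a) By (3) and Gronwall's inequality, $Y_{\lfloor\ell x\rfloor}$ is locally bounded and has steps of size $O(1/\ell)$. Since $g\to\infty$ and $\sin^2n\theta$ has mean $1/2$, every subsequential limit solves the integral form of (4). That solution is unique.

(b) Put the origin at junction $k$, and let $b=1+\max|B_n|$ over the block. By the maximal form of Hoeffding's inequality, $b$ has Gaussian tails uniformly in $\ell$. Under (3), the norm $b|Y^{(1)}|+|Y^{(2)}|$ grows by a factor of at most $1+C\rho b/\ell$ per step. We may therefore take $\Lambda_k=Ce^{Cb}$.

Summing (3) gives, inside the block,

$$\psi_n=\xi_n\cdot Y_0+\lambda(\mathcal V\psi)_n,\qquad \mathcal V_{nm}=\frac2\ell\,\xi_n\cdot\mathcal J\xi_m\,\mathbf 1_{m<n}.$$

The Hilbert–Schmidt norm of $\mathcal V$ is at most $Cb$. The first term lies in a two-dimensional space that does not depend on $\lambda$. If $\Theta$ is the orthogonal projection onto that space, then

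$$w_j(k)\le\|\Theta\psi^{(j)}\|^2+\lambda_j^2\|\mathcal V\psi^{(j)}\|^2,$$

where $\psi^{(j)}$ is restricted to the block. Summing over the orthonormal eigenvectors, we may take $D_k=2+C\rho^2b^2$.

(c) Let $\ell$ be the largest multiple of $\kappa$ not exceeding $\min(L,\kappa e^{-2/3})$. Then $e/e_\ell\le C$, and we sum (b) over the blocks. ∎

By independence and Markov's inequality, there is $C_1\ge1$ such that, for any fixed set of at most $m$ blocks,

$$\operatorname{Prob}\Big(\prod\Lambda_k>e^{C_1m}\Big)\le e^{-m}.\tag{5}$$

## 3. Analytical results

### 3.1. Wave transmittance

At $E=E_R$ the disorder enters only through commuting shears, a structure also used in [8]. The transmittance follows at once, and we claim no novelty for this step. Setting $\lambda=0$ in (2), we find that $u$ is constant and $v_L=v_0+B_Lu$. Between clean leads, the sample therefore acts as a single impurity of strength $S=\sum_nV_n$, and

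$$T=\Big(1+\frac{S^2}{4s^2}\Big)^{-1}.$$

Suppose, in this subsection only, that the potential has a bounded density. By the local limit theorem [16], the density of $S/(\sigma\sqrt N)$ converges uniformly to that of a standard Gaussian variable $\zeta$. We have $\int T\,dS=2\pi s$ and $\langle\ln\zeta^2\rangle=-\gamma_E-\ln2$, where $\gamma_E$ is Euler's constant. Bounded densities and unit variance make the logarithm uniformly integrable. Hence

$$\langle T\rangle=\big(1+o(1)\big)\frac s\sigma\sqrt{\frac{2\pi}N},\qquad \langle\ln T\rangle=-\ln\frac{\sigma^2N}{8s^2}+\gamma_E+o(1).$$

Thus $\gamma_a=1/2$ and $\gamma_g=1$ at every nonzero disorder strength.

### 3.2. Participation ratio

Let $J$ be a compact energy interval with no quasiresonance energy at an endpoint. Put

$$\chi_J=\sum_{E_R\in J}\chi_R,\qquad \mathcal N_J(p)=\#\{j:\ E_j\in J,\ P_j>p\}.$$

**Theorem 1.** *There is a constant $K\in(0,\infty)$, independent of $\kappa$, of $J$ and of the distribution of the potential, such that*

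$$\Big\langle\Big|\frac pL\,\mathcal N_J(p)-K\chi_J\Big|\Big\rangle\longrightarrow0\qquad\text{whenever }p\to\infty\text{ and }\frac pL\to0.\tag{6}$$

The constant is given in terms of Brownian motion alone by equation (17) below.

Following [5], let $\langle P\rangle_J$ be obtained by averaging $P_j$ over the levels in $J$ and then over the disorder. An empty average counts as zero. Let $\nu(J)$ be the limiting fraction of levels that lie in $J$.

**Corollary.** *As $L\to\infty$,*

$$\frac1{L\ln L}\sum_{E_j\in J}P_j\longrightarrow K\chi_J\quad\text{in mean}.\tag{7}$$

*If $J$ contains a quasiresonance energy, then $\nu(J)>0$ and*

$$\langle P\rangle_J=\Big(\frac{K\chi_J}{\nu(J)}+o(1)\Big)\ln L .\tag{8}$$

In particular, $\beta=0$ for the window of width $0.1$ used in [5]. If $J$ contains the whole spectrum, the coefficient in (8) is $2K(\kappa-1)/3$ for odd $\kappa$ and $K(4\kappa-5)/6$ for even $\kappa$. It then does not depend on the disorder at all.

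The proof has three ingredients: the levels closest to $E_R$, a uniform localization estimate, and a local scaling limit. They occupy sections 3.2.1–3.2.3 and are combined in section 3.2.4.

#### 3.2.1. States closest to a quasiresonance

Let $\psi^-$ and $\psi^+$ be solutions of (1) that satisfy the left and right boundary conditions. Their Wronskian is $(s/g)(v^-u^+-u^-v^+)$, so

$$e_\ell\,(\mathcal H-E)^{-1}_{nn'}=\frac2\ell\,\frac{\psi^-_{\min(n,n')}\,\psi^+_{\max(n,n')}}{v^-u^+-u^-v^+}.\tag{9}$$

Let $\mathcal G$ be the integral operator on $L^2(0,1)$ with kernel $B(\max(x,x'))-B(1)$.

**Theorem 2.** *Almost surely, $\mathcal G$ has infinitely many nonzero eigenvalues $1/\lambda_i^*$. They are simple, and the normalized eigenfunctions $v_i^*$ are continuous.*

*Take $\ell=L$. The chains of all lengths can be realized on one probability space with $B$ so that the following holds almost surely. In any bounded interval whose ends avoid the $\lambda_i^*$, the rescaled levels $\lambda_j$ converge one-to-one to the $\lambda_i^*$. With a suitable sign, the corresponding eigenvectors satisfy*

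$$\max_n\Big|\sqrt{L/2}\;\psi_n-v_i^*(n/L)\sin n\theta\Big|\longrightarrow0.\tag{10}$$

*Proof.* The operator $\mathcal G$ is compact and self-adjoint. If $\mathcal Gv=0$, then

$$(B(x)-B(1))\int_0^xv=-\int_x^1(B-B(1))\,v .$$

If $\int_0^xv$ were nonzero somewhere, $B$ would be absolutely continuous on an interval, which is impossible. So $\mathcal G$ is injective and has infinitely many nonzero eigenvalues. If $v=\lambda\mathcal Gv$, then $u=\lambda\int_0^xv$ and $y=v-Bu$ solve (4) with $u(0)=0$. This gives simplicity and continuity.

By Skorokhod's representation theorem we may assume that the walk converges to $B$ uniformly. At $\lambda=0$ take

$$\psi_n^-=\sin n\theta,\qquad \psi_n^+=(B_n-B_L+g^{-1}\cot\theta)\sin n\theta-g^{-1}\cos n\theta .$$

The denominator in (9) is then $1$, and

$$e_L(\mathcal H-E_R)^{-1}_{nn'}=\frac2L\big(B_{\max(n,n')}-B_L\big)\sin n\theta\,\sin n'\theta+O\Big(\frac1{gL}\Big).$$

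The error matrix has norm $O(1/g)$.

For $0\le m<N$, restrict $\sqrt{2/\kappa}\,\sin n\theta$ to the sites $m\kappa<n\le(m+1)\kappa$. These $N$ vectors are orthonormal. The main term vanishes on their orthogonal complement, and on their span it has the matrix $N^{-1}(B_{\kappa\max(m,m')}-B_L)$. It therefore has the same nonzero spectrum as an integral operator whose step kernel converges uniformly to the kernel of $\mathcal G$. Convergence in operator norm gives convergence of the eigenvalues $1/\lambda_j$, with multiplicity.

Each eigenvector is a solution with $u_0=0$. Lemma 1(a) and normalization now give (10). ∎

These states lie at distance of order $L^{-3/2}$ from $E_R$. By (10), $L^{q-1}\sum_n|\psi_n|^{2q}$ has a finite positive limit for every $q>0$. All their fractal dimensions therefore equal one. Their envelopes fluctuate strongly, but they converge to continuous functions.

#### 3.2.2. Uniform localization

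Let $I$ be a compact interval of real $\lambda$, of positive length. We work in either of two settings.

- **(A)** $0\notin I$, and $\ell$ exceeds a threshold depending on $I$.
- **(B)** $\ell=\kappa$, and the energies corresponding to $I$ include no quasiresonance energy.

We choose $\rho$ in Lemma 1 so that $\{|\lambda|\le\rho\}$ contains the disc of radius $|I|$ about the midpoint of $I$.

**Lemma 2.** *There is $c_1\in(0,1]$ such that, for every $\lambda\in I$ and every real unit vector $\omega$,*

$$\operatorname{Prob}\big(|\Phi(k\pm m,k)\,\omega|\le e^{c_1m}\big)\le Ce^{-cm}.$$

*Proof.* We use Furstenberg's theorem in the following form [17]. Let $A_1,A_2,\dots$ be independent, identically distributed matrices in $SL_2(\mathbb R)$ with $\langle\ln\|A_1\|\rangle<\infty$. Suppose that the closed group generated by their support is noncompact and preserves no finite set of lines. Then $m^{-1}\langle\ln|A_m\cdots A_1\omega|\rangle$ tends to a positive limit, uniformly in $\omega$.

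The only nonempty finite set of lines preserved by a nontrivial shear $(u,v)\mapsto(u,v+tu)$ is the single line $u=0$. It suffices, therefore, to find in the group such a shear and an element that moves this line.

In setting (B), the matrices of two cells with different potentials differ by such a shear. The line $u=0$ is preserved only if $\psi_0=0$ implies $\psi_\kappa=0$, which happens only at a quasiresonance.

In setting (A), consider the transfer matrix of (4) across $[0,1]$. It depends continuously on the path $B$, and Wiener measure has full support. The path $B=0$ gives $(u,v)\mapsto(u+\lambda v,v)$, which moves the line $u=0$. Paths that vanish except for a steep final rise to height $t$ give, in the limit, the same matrix followed by the required shear.

So for each $\lambda\in I$ there is $m_0$ such that $X=\ln|A_{m_0}\cdots A_1\omega|$ has mean at least $2$ for all $\omega$. By Lemma 1(a,b) and continuity, the lattice version of $X$ has mean at least $1$ in a neighborhood of $\lambda$, for all large $\ell$ in setting (A). Since $e^{|X|}$ has bounded moments, for small $\alpha>0$ we get

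$$\langle e^{-\alpha X}\rangle\le1-\alpha+\tfrac12\alpha^2\langle X^2e^{\alpha|X|}\rangle\le1-\alpha/2 .$$

Iterate this bound using independence, and cover $I$ by finitely many neighborhoods. The result is $\langle|\Phi(k+m,k)\omega|^{-\alpha}\rangle\le Ce^{-cm}$. Leftover blocks and the longer last block affect only $C$. The inverse matrices generate the same group, so the same argument applies to $\Phi(k-m,k)$. Markov's inequality completes the proof. ∎

Define the *center* $k_j$ of the $j$-th eigenvector as the first junction at which $|U(k)|$ is largest.

**Lemma 3.** *There are random variables $R_k\ge1$ with $\operatorname{Prob}(R_k>t)\le Ce^{-ct}$ such that every eigenvector with $\lambda_j\in I$ satisfies*

$$\sqrt\ell\,|\psi^{(j)}_n|\le e^{-c|n/\ell-k_j|}\qquad\text{whenever }|n/\ell-k_j|\ge R_{k_j}.\tag{11}$$

*Proof.* **Step 1: fixed energy.** Let $m$ be large with $4m\le M$, and fix a junction $k$. On one side of $k$ there are at least $2m$ blocks. We take this side to be the right, the other case being symmetric. Put $m'=\lfloor c_1m/(2C_1)\rfloor$ and

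$$\Phi^+=\Phi(k+m',k),\qquad \Phi^-=\begin{cases}\Phi(k-m,k),&k\ge m,\\ e^{(C_1+1)m}\,q^{\mathsf T}\Phi(0,k),&k<m.\end{cases}$$

Here $q$ is a fixed unit vector such that the boundary condition reads $q^{\mathsf T}U(0)=0$. In the second case, $\Phi^-U(k)=0$ for every eigenvector.

Fix $\lambda\in I$. Let $\omega^-$ be a unit vector minimizing $|\Phi^-\omega|$. It is independent of $\Phi^+$. By Lemma 2 and (5), with probability at least $1-Ce^{-cm}$,

$$\|\Phi^-\|\ge e^{c_1m},\qquad \|\Phi^+\|\le e^{C_1m'},\qquad |\Phi^+\omega^-|\ge e^{c_1m'} .$$

Let a unit vector $\omega$ make an angle $\varphi$ with $\omega^-$. If $|\sin\varphi|\ge e^{-C_1m'}$, then $|\Phi^-\omega|\ge e^{c_1m/2}$. Otherwise $|\Phi^+\omega|\ge\frac12e^{c_1m'}-1$. On this event, therefore,

$$\Gamma(\lambda):=(\Phi^+)^{\mathsf T}\Phi^++(\Phi^-)^{\mathsf T}\Phi^-\ \ge\ 2e^{2c_2m}\tag{12}$$

as a quadratic form, for some fixed $c_2>0$.

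**Step 2: all energies.** Let $\mathcal B_k$ be the set of $\lambda\in I$ at which the smaller eigenvalue of $\Gamma(\lambda)$ is at most $e^{2c_2m}$. By (12), a given $\lambda$ belongs to $\mathcal B_k$ with probability at most $Ce^{-cm}$.

The boundary points of $\mathcal B_k$ in the interior of $I$ are zeros of the entire function $\det(\Gamma(\lambda)-e^{2c_2m})$. Outside an event of probability $Ce^{-cm}$, this function is at least $1$ at the midpoint of $I$, by (12). It is also at most $e^{Cm}$ in modulus on the disc of radius $|I|$ about that point, by (5). Jensen's formula then bounds the number of its zeros in $I$ by $Cm$. So $\mathcal B_k$ is a union of at most $Cm$ closed intervals, possibly degenerate.

Now take junctions $k,k'$ at a large distance $d=|k-k'|$, and let $m=\lfloor d/4\rfloor$. The sets $\mathcal B_k$ and $\mathcal B_{k'}$ are independent. If they meet, a left endpoint of a component of one lies in the other. Conditioning on each set in turn gives

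$$\operatorname{Prob}(\mathcal B_k\cap\mathcal B_{k'}\ne\varnothing)\le Cm\,e^{-cm}.$$

An eigenvector with center $k$ satisfies $U^{\mathsf T}\Gamma U\le2|U(k)|^2$ at every junction. In particular $\lambda_j\in\mathcal B_k$. If the two sets are disjoint, then $\lambda_j\notin\mathcal B_{k'}$, and hence $|U(k')|^2\le2e^{-2c_2m}|U(k)|^2$. Thus, with probability at least $1-Ce^{-cd}$, all eigenvectors with center $k$ and $\lambda_j\in I$ obey

$$|U(k')|\le e^{-c_3d}\,|U(k)|\tag{13}$$

for some fixed $c_3>0$.

**Step 3: normalization.** Call block $i$ *good* if the sum of $|\psi_n|^2$ over it is at least $c_4\ell|U(i)|^2$, for all real solutions with $\lambda\in I$. For small $c_4$, each block is good with probability at least $1/2$. In setting (A) this follows from Lemma 1(a), (F1) and compactness. In setting (B) it holds surely, because two consecutive values determine a solution.

Choose $\lfloor\delta d\rfloor$ consecutive blocks touching junction $k$, with $\delta>0$ small. Except with probability $Ce^{-cd}$, one of them is good and the product of their $\Lambda_i$ is at most $e^{C_1\delta d}$. Normalized eigenvectors with $\lambda_j\in I$ then satisfy $\sqrt\ell\,|U(k)|\le e^{c_3d/4}$.

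With the same probability bound, $\Lambda_{k'}\le e^{c_3d/4}$. Together with (13), these estimates give $\sqrt\ell\,|\psi_n|\le Ce^{-c_3d/2}$ throughout block $k'$. A union bound over all $k'$ with $d\ge t$ proves the lemma. ∎

Increase the $R_k$ by a constant, so that the region in (11) carries at most half of the weight of the eigenvector. The Cauchy–Schwarz inequality on the remaining sites gives $P_j\le C\ell R_{k_j}$.

Let $Z_k$ be the number of eigenvectors with center $k$ and $\lambda_j\in I$. By Lemma 1(b),

$$Z_k\le2\sum_{|i-k|\le R_k+2}D_i ,$$

so $Z_k$ has bounded moments. Summing $\langle Z_k\mathbf 1\{C\ell R_k>p\}\rangle$ over $k$, we obtain

$$\big\langle\#\{j:\ \lambda_j\in I,\ P_j>p\}\big\rangle\le C\,\frac L\ell\,e^{-cp/\ell}.\tag{14}$$

#### 3.2.3. Local scaling limit

Let $B$ be a two-sided Brownian motion. For $\operatorname{Im}z>0$, let $(u^\pm,v^\pm)$ be nonzero solutions of (4) at $\lambda=z$ with $v^\pm$ square integrable at $\pm\infty$. Define

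$$F(z)=\frac{\int_0^1v^-v^+\,dx}{v^-u^+-u^-v^+}.$$

The proof below shows that $F$ is well defined and is a Herglotz function. Let $\mu$ be the measure in its Herglotz representation. It is the spectral measure of the infinite string, weighted by the intensity in $[0,1]$.

If (4) has a solution with $\int_{\mathbb R}v^2=1$ at a real $\lambda$, then that solution is unique up to sign by (F2). In this case we put

$$Q(\lambda)=\Big(\int_{\mathbb R}v^4\Big)^{-1}.$$

**Lemma 4.** *Almost surely, $Q(\lambda)$ exists and lies in $(0,\infty)$ for $\mu$-almost every $\lambda\neq0$. Let $f$ be continuous with compact support in $\mathbb R\setminus\{0\}$, and let $h$ be continuous on $[0,\infty]$. If $\ell\to\infty$ and $L/\ell\to\infty$, then*

$$\frac\ell L\sum_jf(\lambda_j)\,h\Big(\frac{P_j}{\chi_R\ell}\Big)\longrightarrow\Big\langle\int f(\lambda)\,h(Q(\lambda))\,\mu(d\lambda)\Big\rangle\quad\text{in mean square}.\tag{15}$$

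*Proof.* The sum in (15) equals $\sum_kX_k$, where

$$X_k=\sum_jw_j(k)\,f(\lambda_j)\,h\big(P_j/(\chi_R\ell)\big).$$

Consider any sequence with $\ell$, $k$ and $M-k$ tending to infinity. Put the origin at junction $k$, and continue the walk independently beyond the ends of the chain.

**Step 1: energies.** Suppose that the walk converges locally uniformly to a Brownian path. Summation by parts in (1), at $\lambda=z$, gives

$$\mp\operatorname{Im}\big(u_0^\pm\,\overline{v_0^\pm}\big)=\frac{2\operatorname{Im}z}{\ell}\sum|\psi_n^\pm|^2 ,$$

where the sum runs over the sites $n>0$ for the upper sign and $n\le0$ for the lower sign. Normalize $|U_0^\pm|=1$. By Lemma 1(a) and Fatou's lemma, each subsequential limit is a solution that is square integrable at the corresponding end. By (F2) it is unique up to a factor.

By (F1), the quantities $\operatorname{Im}(u^\pm\overline{v^\pm})(0)$ are nonzero in the limit, and they have opposite signs. The two limiting solutions are therefore linearly independent. Summing the diagonal of (9) over block $k$, we obtain

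$$\sum_j\frac{w_j(k)}{\lambda_j-z}\longrightarrow F(z).$$

Pointwise convergence of Herglotz functions implies vague convergence of their measures [15]. Hence $\sum_jw_j(k)\delta_{\lambda_j}\to\mu$ vaguely.

**Step 2: tightness of the profiles.** Choose two compact intervals that avoid $0$ and contain the support of $f$ in their interiors. Let $I$ denote their union, and apply Lemma 3 to both. For $\lambda_j\in I$ put $\tau_j=|k_j-k|+R_{k_j}$. In the coordinate $x=n/\ell$, measured from junction $k$, equation (11) gives

$$\sqrt\ell\,|\psi_n^{(j)}|\le e^{-c(|x|-\tau_j)}\qquad(|x|\ge\tau_j).\tag{16}$$

Let $t$ be large, and group the eigenvectors with $\tau_j>t$ by their center $k'$. Write $d=|k'-k|$ and $t'=\max(t,d)$. If $R_{k'}\le t'/3$, then $d\ge2t'/3$, and (11) gives $w_j(k)\le Ce^{-ct'}$. Therefore

$$\Big\langle\sum_{\lambda_j\in I,\ \tau_j>t}w_j(k)\Big\rangle\le\sum_{k'}\Big\langle Z_{k'}\big(\mathbf 1\{R_{k'}>t'/3\}+Ce^{-ct'}\big)\Big\rangle\le Ce^{-ct}.$$

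**Step 3: identification of the limit.** On the compact space $I\times[0,\infty]^2$, consider the random measure that gives weight $w_j(k)$ to the point $(\lambda_j,\,P_j/(\chi_R\ell),\,\tau_j)$. Its mass is at most $D_k$, so it is tight jointly with the walk.

Pass to a subsequence and use Skorokhod's representation, so that both the walk and the measure converge almost surely. The walk determines the potential, so each measure is still the one defined by its chain. By Step 2, the limiting measure gives no weight to $\tau=\infty$.

A point $(\lambda,q,\tau)$ of its support with $\tau<\infty$ is a limit of points belonging to actual eigenvectors. For these, the initial data $\sqrt{\ell/2}\,U_0$ are bounded, by $w_j(k)\le1$, Lemma 1(a) and (F1). Along a further subsequence there is thus a solution of (4) at $\lambda$ such that, locally uniformly,

$$\sqrt{\ell/2}\;\psi_n=v(n/\ell)\sin n\theta+o(1).$$

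The bound (16) permits dominated convergence, which gives

$$\int v^2=1,\qquad \ell\sum_n\psi_n^4\longrightarrow\frac1{\chi_R}\int v^4\in(0,\infty).$$

Hence $q=Q(\lambda)$. By Step 1, the $\lambda$-marginal of the limiting measure agrees with $\mu$ in the interior of $I$. Since $I$ can be taken arbitrarily large, this proves the first assertion of the lemma. It also shows that the walk and $X_k$ converge jointly in law to $B$ and

$$X(B)=\int f(\lambda)\,h(Q(\lambda))\,\mu(d\lambda).$$

**Step 4: averaging over blocks.** Take two blocks $k,k'$ whose distances from each other and from the ends, counted in blocks, tend to infinity. Their walks converge to independent Brownian motions. By Step 3, $X_k$ and $X_{k'}$ converge jointly to independent copies of $X(B)$.

Since $|X_k|\le CD_k$, all moments are bounded. Consequently

$$\big\langle(X_k-\langle X(B)\rangle)(X_{k'}-\langle X(B)\rangle)\big\rangle\longrightarrow0$$

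along every such sequence. Pairs within any fixed distance of each other or of an end make up a vanishing fraction of all pairs. So $M^{-1}\sum_kX_k\to\langle X(B)\rangle$ in mean square. Finally, $M\ell/L\to1$. ∎

#### 3.2.4. Proof of Theorem 1 and the Corollary

Define a measure $\Pi$ on $(0,\infty)$ and a constant $K$ by

$$\Pi(\mathcal A)=\big\langle\mu\{\lambda\ne0:\ Q(\lambda)\in\mathcal A\}\big\rangle,\qquad K=\Pi\big((1,\infty)\big).\tag{17}$$

Thus $K$ is the mean number, per unit length, of eigenstates of the string (4) whose participation length $Q$ exceeds one. It depends on no lattice parameter.

An interval without a quasiresonance contributes at most $CLe^{-cp}$ to $\langle\mathcal N_J(p)\rangle$, by (14) in setting (B). This is negligible in (6). By additivity we may assume that $J$ contains exactly one $E_R$.

**Removing the energy cutoff.** Let $0\le h\le1$ be continuous on $[0,\infty]$ and vanish near $0$. Choose functions $0\le f_A\le1$ as in Lemma 4, increasing with $A$ and equal to one on $1/A\le|\lambda|\le A$. We bound the contribution of the levels omitted by $f_A$.

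By Lemma 1(c), the mean number of levels with $|\lambda_j|<1/A$ is at most $C(1+A^{-2/3}L/\ell)$.

For the part of $J$ with $|\lambda|>A$, use the block lengths $\ell_i=2^i\kappa$. The sets $1\le|E-E_R|/e_{\ell_i}\le3$ overlap for consecutive $i$. We take those $\ell_i\le CA^{-2/3}\ell$ that exceed the threshold of setting (A). They cover this part of $J$, apart from intervals at a fixed distance from every quasiresonance, to which setting (B) applies.

A level contributes only if $P_j>c\ell$. By (14), the total omitted contribution, multiplied by $\ell/L$, has mean at most

$$C\Big(\frac\ell L+A^{-2/3}+\sum_{\ell_i\le CA^{-2/3}\ell}\frac\ell{\ell_i}\,e^{-c\ell/\ell_i}+\ell e^{-c\ell}\Big).$$

This tends to zero when first $\ell\to\infty$ and $L/\ell\to\infty$, and then $A\to\infty$. Lemma 4 and monotone convergence now give

$$\frac\ell L\sum_{E_j\in J}h\Big(\frac{P_j}{\chi_R\ell}\Big)\longrightarrow\int h\,d\Pi<\infty\quad\text{in mean}.\tag{18}$$

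**Scale invariance.** Let $p\to\infty$ with $p/L\to0$, and let $t>0$ not be an atom of $\Pi$. The block length is still at our disposal, and we choose it so that $\chi_Rt\ell/p\to1$. Approximating the indicator of $(t,\infty)$ from above and below in (18) gives

$$\frac pL\,\mathcal N_J(p)\longrightarrow\chi_R\,t\,\Pi\big((t,\infty)\big)\quad\text{in mean}.$$

The left side does not involve $t$. So $t\,\Pi((t,\infty))$ is constant away from the atoms, and hence for all $t$ by right continuity. Its value is $K$. This proves (6), with $K<\infty$.

**Positivity.** By Theorem 2 and Fatou's lemma, there is an $A$ with the following property. For all large $\ell$, an isolated chain of $\ell$ sites has on average at least five levels with $1/A<|\lambda|<A$.

Cutting the bonds between blocks is a perturbation of rank at most $2M$. It changes the number of levels in each of these two intervals by at most $2M$. The full chain therefore has on average at least

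$$5(M-1)-4M=M-5$$

such levels. Lemma 4 with $h=1$ gives $\langle\int f_A\,d\mu\rangle\ge1$. Hence $\Pi\neq0$, and $t\,\Pi((t,\infty))=K$ forces $K>0$. This completes the proof of Theorem 1. ∎

**Proof of the Corollary.** We have

$$\sum_{E_j\in J}P_j=\int_0^L\mathcal N_J(p)\,dp .$$

Since (6) holds along every admissible sequence, for each $\delta>0$ there is an $A$ such that the mean in (6) is at most $\delta$ for $A\le p\le L/A$. This range contributes $K\chi_JL\ln(L/A^2)$ to the integral, with a mean error of at most $\delta L\ln L$.

The range $p<A$ contributes at most $AL$. The range $p>L/A$ contributes at most $L\,\mathcal N_J(L/A)$, whose mean is at most $(K\chi_J+\delta)AL$. Dividing by $L\ln L$ proves (7).

Let $n_J$ be the number of levels in $J$. Cutting one bond changes $n_J$ by at most two. So $\langle n_J\rangle$ is additive in $L$ up to a bounded error, and $\nu(J)=\lim\langle n_J\rangle/L$ exists. The positivity argument above, at a fixed large $\ell$, gives $\nu(J)>0$.

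Changing one potential value changes $n_J$ by at most one. By the bounded-differences inequality [18], for each $\delta>0$ the event $|n_J/L-\nu(J)|>\delta$ has exponentially small probability in $L$. This event is negligible because $P_j\le L$. Outside it we divide (7) by $n_J/L$, and letting $\delta\to0$ gives (8). ∎

## 4. Conclusion

We have determined the statistics of large participation ratios in the mosaic lattice with centered disorder. A state at distance $e$ from a quasiresonance is exponentially localized on the scale $e^{-2/3}$, with tail bounds uniform in $e$. The closest states, at $e\sim L^{-3/2}$, extend over the sample with a continuous random envelope. For $1\ll p\ll L$, each quasiresonance produces asymptotically $K\chi_RL/p$ states with $P>p$. Every such scale contributes equally to the sum of the participation ratios, and this produces the logarithmic law.

The stationary exponents of [5] are therefore $\gamma_a=1/2$, $\gamma_g=1$ and $\beta=0$ at every disorder strength. A function $a\ln L+b$ has the slope $1/(\ln L+b/a)$ on a log-log plot, so it can resemble a small positive power over a limited range. This may explain the fitted value $\beta\sim0.3$, although we have not reanalyzed the data.

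We have not found a closed form for the constant in (17). Potentials of nonzero mean and the spreading of wave packets are not treated here.
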